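# Short proofs of Hartz's theorems on finite dimensional approximation in operator algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hartz proved a non-self-adjoint Exel–Loring theorem: an operator algebra is residually finite dimensional exactly when every representation is a point-WOT limit of finite dimensional ones. He also showed that WOT cannot be replaced by SOT. We give short, self-contained proofs of both theorems. The first needs one application of the ordinary Hahn–Banach theorem, and the second needs one inequality between Hilbert–Schmidt norms. In a separate final section we answer his question about scalar states.

## 1. Introduction

### Definitions

An *operator algebra* is a norm closed subalgebra $\mathcal A\subset B(K)$. It is *unital* if it contains $I_K$. A *representation* is a completely contractive homomorphism $\pi:\mathcal A\to B(H)$, not necessarily unital. It is *finite dimensional* if it is the direct sum of a representation on a finite dimensional space and a zero representation. We apply linear maps to matrices entrywise, without changing notation. The algebra is *residually finite dimensional* (RFD) if the norm of every $a\in M_n(\mathcal A)$, $n\ge1$, is the supremum of $\|\pi(a)\|$ over finite dimensional representations $\pi$.

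Suppose that $\mathcal A$ is unital. Then $\pi(1)$ is a contractive idempotent, hence an orthogonal projection. So every representation is the direct sum of a unital one and a zero one. Write $\mathcal F$ for the class of unital representations $\sigma:\mathcal A\to B(H_\sigma)$ with $\dim H_\sigma<\infty$. Then $\mathcal A$ is RFD exactly when
$$
\|a\|=\sup_{\sigma\in\mathcal F}\|\sigma(a)\|\qquad(a\in M_n(\mathcal A),\ n\geq 1).\tag{1}
$$

A *matrix state* is a unital completely contractive linear map $\mathcal A\to M_n$. It is *finite dimensional* if it equals $w^*\sigma(\cdot)w$ for some $\sigma\in\mathcal F$ and some isometry $w:\mathbb C^n\to H_\sigma$. The weak-$*$ topology on bounded linear maps $\mathcal A\to M_n$ is the topology of pointwise convergence. WOT and SOT denote the weak and strong operator topologies.

### The theorems

The following are the two main results of Hartz [H, Theorems 1.2 and 1.3, Corollary 1.4].

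**Theorem A.** *For a unital operator algebra $\mathcal A$, the following are equivalent.*

*(i) $\mathcal A$ is RFD.*

*(ii) For every $n$, the finite dimensional matrix states $\mathcal A\to M_n$ are weak-$*$ dense in the set of all matrix states $\mathcal A\to M_n$.*

*(iii) For every representation $\pi:\mathcal A\to B(H)$, there is a net of finite dimensional representations $\pi_\lambda:\mathcal A\to B(H)$ with $\pi_\lambda(a)\to\pi(a)$ in WOT for all $a\in\mathcal A$.*

Let $A(\mathbb D)\subset C(\mathbb T)$ be the disc algebra. For $h\in C(\mathbb T)$, the Toeplitz operator $T_h$ is the compression of multiplication by $h$ to the Hardy space $H^2\subset L^2(\mathbb T)$.

**Theorem B.** *The unital operator algebra*
$$
\mathcal B=\left\{\begin{bmatrix}f&0\\ h&\bar g\end{bmatrix}: f,g\in A(\mathbb D),\ h\in C(\mathbb T)\right\}\subset M_2(C(\mathbb T))
$$
*is RFD. The map*
$$
\pi:\mathcal B\to B(H^2\oplus H^2),\qquad
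\begin{bmatrix}f&0\\ h&\bar g\end{bmatrix}\mapsto\begin{bmatrix}T_f&0\\ T_h&T_{\bar g}\end{bmatrix},
$$
*is a unital representation that is not a point-SOT limit of finite dimensional representations. The maximal $C^*$-algebra $C^*_{\max}(\mathcal B)$ is not RFD.*

Theorem A extends the theorem of Exel and Loring for $C^*$-algebras [EL]. Theorem B answered questions of Clouâtre and Ramsey [CR] and of Clouâtre and Dor-On [CD].

### Previous proofs

The simplest earlier proofs that I know of are those in [H].

The substance of Theorem A is (i)⇒(ii). Hartz shows that the finite dimensional matrix states form a matrix convex set and applies the Effros–Winkler separation theorem [EW]. He then uses the extension of unital complete contractions to completely positive maps on $\mathcal A+\mathcal A^*$. His alternative argument [H, Remark 2.3] combines Arveson's extension theorem with the $C^*$-algebra case, quoted from Alekseev, Netzer and Thom [ANT].

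For Theorem B, Hartz develops a structure theory in three lemmas [H, Lemmas 4.4–4.6]. He puts every representation of $\mathcal B$ in block form and splits matrix contractions into unitary and completely non-unitary parts. Using an argument of Douglas [D], he then splits every finite dimensional representation into a "unitary type" and a "diagonal type" summand. He checks an operator identity on each summand and shows that it survives SOT limits.

### What is new

* **Theorem A.** We drop the requirement that $w$ be an isometry. The maps $w^*\sigma(\cdot)w$ then form a cone, and a scalar inequality on this cone is already an operator inequality. The isometry condition is restored at the end by evaluating at $1$. The proof uses no matrix convexity, operator systems, extension or dilation theorems, and it does not assume the $C^*$-algebra case.
* **Theorem B.** The obstruction is Hartz's identity, restated as an equality of norms. We derive it from a single Hilbert–Schmidt inequality, which replaces all three structure lemmas. The same inequality shows that $C^*_{\max}(\mathcal B)$ has no faithful tracial state.

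The individual tools are classical. Pairing maps into $M_n$ with elements of $M_n(\mathcal A)$ goes back to Arveson [A]. Hahn–Banach separation from cones of completely positive maps is familiar for $C^*$-algebras; see Kirchberg and Rørdam [KR, §4]. Detecting $\operatorname{Re}a\ge0$ from $\|1-ta\|$ for small $t$ goes back to Lumer [L]. No result from these papers is assumed. The routine implications (ii)⇒(iii)⇒(i) are proved essentially as in [H].

Sections 2 and 3 contain the complete proofs. Section 4 recovers the variants of Theorem A in [H], and Section 5 answers [H, Question 3.3]. Neither of the last two sections is needed for Theorems A and B.

## 2. Proof of Theorem A

**(i)⇒(ii).** Let $\varphi:\mathcal A\to M_n$ be a matrix state, and put
$$
C=\{\,w^*\sigma(\cdot)w:\ \sigma\in\mathcal F,\ \ w:\mathbb C^n\to H_\sigma\text{ any linear map}\,\}.
$$
This is a convex cone. Indeed, positive scalars can be absorbed into $w$, and the sum of two members comes from $\sigma_1\oplus\sigma_2$ and $\binom{w_1}{w_2}$.

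We claim that $\varphi$ lies in the weak-$*$ closure of $C$. If not, the Hahn–Banach theorem gives a weak-$*$ continuous linear functional $L$ with $\operatorname{Re}L\ge0$ on $C$ and $\operatorname{Re}L(\varphi)<0$. Weak-$*$ continuity means that
$$
L(\psi)=\sum_{i,j=1}^n\langle\psi(a_{ij})e_j,e_i\rangle=\langle\psi(a)e,e\rangle
$$
for some $a=[a_{ij}]\in M_n(\mathcal A)$. Here $e_1,\dots,e_n$ is the standard basis of $\mathbb C^n$, and $e=(e_1,\dots,e_n)\in(\mathbb C^n)^n$, so $\|e\|^2=n$.

We have $L(w^*\sigma(\cdot)w)=\langle\sigma(a)\xi,\xi\rangle$ with $\xi=(we_1,\dots,we_n)$. Since $w$ is unrestricted, $\xi$ is an arbitrary vector of $H_\sigma^n$. Thus $\operatorname{Re}\sigma(a)\ge0$ for every $\sigma\in\mathcal F$. For $t>0$ it follows that
$$
\sigma(1-ta)^*\sigma(1-ta)=1-2t\operatorname{Re}\sigma(a)+t^2\sigma(a)^*\sigma(a)\le 1+t^2\|a\|^2 .
$$
By (1), $\|1-ta\|^2\le1+t^2\|a\|^2$. As $\varphi$ is unital and completely contractive,
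$$
n-2t\operatorname{Re}L(\varphi)\ \le\ \|\varphi(1-ta)e\|^2\ \le\ n+nt^2\|a\|^2 .
$$
For small $t$ this contradicts $\operatorname{Re}L(\varphi)<0$, and the claim follows.

So there is a net $w_\lambda^*\sigma_\lambda(\cdot)w_\lambda$ in $C$ converging to $\varphi$. Evaluating at $1$ gives $w_\lambda^*w_\lambda\to I_n$. Hence $v_\lambda=w_\lambda(w_\lambda^*w_\lambda)^{-1/2}$ is eventually defined and is an isometry. Since $(w_\lambda^*w_\lambda)^{-1/2}\to I_n$, the finite dimensional matrix states $v_\lambda^*\sigma_\lambda(\cdot)v_\lambda$ converge to $\varphi$.

**(ii)⇒(iii).** Splitting off a zero summand, we may assume that $\pi$ is unital. We may also assume $\dim H=\infty$, since otherwise the constant net works.

Let $\lambda=(E,S,\varepsilon)$, where $E\subset H$ is a nonzero finite dimensional subspace, $S\subset\mathcal A$ is finite, and $\varepsilon>0$. Let $P_E$ be the projection onto $E$. The compression $P_E\pi(\cdot)|_E$ is a matrix state. By (ii), it is within $\varepsilon$ on $S$ of some $w^*\sigma(\cdot)w$, where $\sigma\in\mathcal F$ and $w:E\to H_\sigma$ is an isometry. Since $\dim H=\infty$, we can identify $H_\sigma$ with a subspace of $H$ containing $E$ in such a way that $w$ is the inclusion. Then $\pi_\lambda=\sigma\oplus0$ is a finite dimensional representation on $H$, and
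$$
\|P_E(\pi_\lambda(a)-\pi(a))P_E\|\le\varepsilon\qquad(a\in S).\tag{2}
$$
Direct the triples $\lambda$ by increasing $E$ and $S$ and decreasing $\varepsilon$. Any two vectors eventually lie in $E$, and any $a$ eventually lies in $S$. So (2) gives $\pi_\lambda(a)\to\pi(a)$ in WOT.

**(iii)⇒(i).** Apply (iii) to the inclusion $\mathcal A\subset B(K)$. The norm is WOT lower semicontinuous, so $\|a\|\le\sup_\lambda\|\pi_\lambda(a)\|\le\|a\|$ for every $a\in M_n(\mathcal A)$. ∎

## 3. Proof of Theorem B

Evaluations at points of $\mathbb T$ are two-dimensional representations of $\mathcal B$, and they determine all its matrix norms. So $\mathcal B$ is RFD.

The map $\pi$ is unital and completely contractive, being a compression of the action of $\mathcal B$ on $L^2\oplus L^2$ by multiplication. For $f\in A(\mathbb D)$ we have $fH^2\subset H^2$, so $T_hT_f=T_{hf}$ for all $h\in C(\mathbb T)$. Taking adjoints gives $T_{\bar g}T_h=T_{\bar gh}$ for $g\in A(\mathbb D)$. These two rules cover every product of entries that occurs in multiplying two elements of $\mathcal B$. So $\pi$ is a representation.

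Now consider the following elements of $\mathcal B$:
$$
u=\begin{bmatrix}z&0\\0&\bar z\end{bmatrix},\qquad x=\begin{bmatrix}0&0\\1&0\end{bmatrix}.
$$
They satisfy $\|u\|=1$ and $uxu=x$. Let $\sigma$ be a finite dimensional representation, and put $U=\sigma(u)$ and $X=\sigma(x)$. Then $U$ is a contraction and $X$ has finite rank, so the Hilbert–Schmidt norms satisfy
$$
\|X\|_2=\|UXU\|_2\le\|UX\|_2<\infty.\tag{3}
$$
On the other hand, $\|UX\xi\|\le\|X\xi\|$ for every $\xi$. If this were strict for some unit vector, summing squares over an orthonormal basis containing that vector would contradict (3). Hence
$$
\|\sigma(ux)\xi\|=\|\sigma(x)\xi\|\qquad\text{for all }\xi.\tag{4}
$$
Equality (4) passes to point-SOT limits. But it fails for $\pi$ at $\xi=(1,0)\in H^2\oplus H^2$, because
$$
\pi(x)\xi=(0,1),\qquad \pi(ux)\xi=(0,T_{\bar z}1)=0 .
$$
So $\pi$ is not a point-SOT limit of finite dimensional representations.

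Finally, by definition, $C^*_{\max}(\mathcal B)$ contains $\mathcal B$ completely isometrically, and every representation of $\mathcal B$ extends to a $*$-representation of it. Consider its element $d=x^*x-(ux)^*(ux)$. By (4), every finite dimensional $*$-representation kills $d$. The extension of $\pi$ does not, so $d\ne0$. Thus $C^*_{\max}(\mathcal B)$ is not RFD. ∎

**Remark.** Inequality (3) holds equally for the seminorm $\tau(y^*y)^{1/2}$ of any tracial state $\tau$ on $C^*_{\max}(\mathcal B)$. It gives $\tau(d)\le0$. Since $d=x^*(1-u^*u)x$ is positive and nonzero, $\tau$ is not faithful.

## 4. Variants of Theorem A

**Compressions.** In [H, Theorem 2.1] there is one more equivalent condition. It asks that every unital representation be a point-SOT-$*$ limit of maps $P_\lambda\pi_\lambda(\cdot)P_\lambda$, with $\pi_\lambda$ finite dimensional and $(P_\lambda)$ an increasing net of finite rank projections. The net in Section 2 already has this property, by (2) and because $P_E\to I$ strongly. Conversely, the condition implies (i) by the same lower semicontinuity argument.

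**Sequences.** If $\mathcal A$ and $H$ are separable, choose increasing $E_k$ and $S_k$ with dense unions, and take $\varepsilon_k=1/k$. All the maps are contractive, so (2) gives a convergent sequence.

**Non-unital algebras.** As in [H, Corollary 2.4], the equivalence (i)⇔(iii) extends to non-unital algebras by Meyer's unitization theorem [M]. That theorem says that if $\mathcal A\subset B(K)$ and $I_K\notin\mathcal A$, then every representation of $\mathcal A$ extends to a unital representation of $\mathcal A+\mathbb CI_K$.

If $\mathcal A$ is RFD, realize it inside a product of matrix algebras, including one factor on which it vanishes. Then $I\notin\mathcal A$, and $\mathcal A+\mathbb CI$ is RFD because it lies in the same product. Extend a given representation to $\mathcal A+\mathbb CI$, approximate it, and restrict to $\mathcal A$. This also gives the statement about compressions. The proof of (iii)⇒(i) is unchanged.

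## 5. Scalar states do not suffice

Hartz asked whether a non-RFD algebra can satisfy (ii) for $n=1$ [H, Question 3.3]. It can, so the matrix levels in Theorem A are necessary.

**Proposition.** *There is a unital operator algebra that is not RFD but admits a unital, completely contractive, isometric homomorphism into a product of matrix algebras. Its finite dimensional states are weak-$*$ dense in its state space.*

*Proof.* Let $\mathcal A$ be the closed subalgebra of $C([0,1],M_4)$ consisting of all
$$
a=\begin{bmatrix}cI_2&f\\0&\mu I_2\end{bmatrix},\qquad c\in C[0,1],\quad f\in C([0,1],M_2),\quad\mu\in\mathbb C .
$$
Let $a^\sharp$ be obtained by transposing $f$. The map $a\mapsto a^\sharp$ is a unital homomorphism. It is isometric because, by the singular value decomposition, $\|a(t)\|$ depends only on $c(t)$, $\mu$ and the singular values of $f(t)$.

Multiplication by $a^\sharp$ preserves the subspace $L^2([0,1],\mathbb C^2)\oplus\mathbb C^2$ of $L^2([0,1],\mathbb C^4)$, where the second summand consists of constant functions. Let $\theta(a)$ be its restriction to this subspace. Then $\theta$ is a unital contractive homomorphism. Regard $\mathcal A$ as an operator algebra through $a\mapsto a\oplus\theta(a)$, so that
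$$
\|a\|=\max\{\|a\|_\infty,\|\theta(a)\|\}\qquad(a\in M_n(\mathcal A)).
$$
For $n=1$ this equals $\|a\|_\infty$. So the point evaluations give the required homomorphism, and (1) holds for $n=1$. The proof of (i)⇒(ii) for a given $n$ uses (1) only for that $n$. Hence the finite dimensional states are dense.

Let $E_{ij}$ be the matrix units of $M_2$. For $c\in C[0,1]$, let $b_c\in M_2(\mathcal A)$ have $(i,j)$ entry $\begin{bmatrix}0&cE_{ji}\\0&0\end{bmatrix}$. The matrix $[E_{ji}]_{i,j}$ is unitary, while $[E_{ij}]_{i,j}$ is twice a rank one projection. Therefore
$$
\|b_c\|=\max\{\|c\|_\infty,\,2\|c\|_{L^2}\}.
$$
Let $\sigma\in\mathcal F$. The set $\{c:\sigma(b_c)=0\}$ is a closed subspace of finite codimension in $C[0,1]$. It is an ideal, since $b_{c'c}$ is a left multiple of $b_c$ in $M_2(\mathcal A)$. So it consists of all functions vanishing on some finite set $Z$. Choose $0\le c\le1$ with $c=1$ on $Z$ and $\|c\|_{L^2}\le\frac12$. Then $\|\sigma(b_1)\|=\|\sigma(b_c)\|\le1$. Since $\|b_1\|=2$, equation (1) fails for $n=2$. ∎

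## References

[A] W. Arveson, *Subalgebras of $C^*$-algebras*, Acta Math. 123 (1969), 141–224.

[ANT] V. Alekseev, T. Netzer and A. Thom, *Quadratic modules, $C^*$-algebras, and free convexity*, arXiv:1602.01618.

[CD] R. Clouâtre and A. Dor-On, *Finite-dimensional approximations and semigroup coactions for operator algebras*, arXiv:2101.09776.

[CR] R. Clouâtre and C. Ramsey, *Residually finite-dimensional operator algebras*, arXiv:1806.00038.

[D] R. G. Douglas, *On the operator equation $S^*XT=X$ and related topics*, Acta Sci. Math. (Szeged) 30 (1969), 19–32.

[EL] R. Exel and T. A. Loring, *Finite-dimensional representations of free product $C^*$-algebras*, Internat. J. Math. 3 (1992), 469–476.

[EW] E. G. Effros and S. Winkler, *Matrix convexity: operator analogues of the bipolar and Hahn–Banach theorems*, J. Funct. Anal. 144 (1997), 117–152.

[H] M. Hartz, *Finite dimensional approximations in operator algebras*, arXiv:2211.15548.

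[KR] E. Kirchberg and M. Rørdam, *Purely infinite $C^*$-algebras: ideal-preserving zero homotopies*, arXiv:math/0312286.

[L] G. Lumer, *Semi-inner-product spaces*, Trans. Amer. Math. Soc. 100 (1961), 29–43.

[M] R. Meyer, *Adjoining a unit to an operator algebra*, J. Operator Theory 46 (2001), 281–288.
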